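\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\title{On the Approximability of TSP with Overlapping Fat Neighborhoods}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\usepackage{amssymb,amsmath,mathtools,microtype}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\sag}{\mathrm{sag}}
\newcommand{\Star}{\mathrm{star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sets}{\mathcal{S}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
In the traveling salesman problem with neighborhoods, we look for a shortest closed curve
that meets each of $n$ given regions. For connected regions in the plane an
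$O(\log n)$-approximation has been known since 1995, while the best published hardness
factor is $2-\eps$. Constant factors are achievable for fat convex regions that are disjoint
or of similar size, and for arbitrary disks. We ask how much fatness helps on its own.
We prove that the logarithmic factor is essentially optimal, even for $(\alpha,\beta)$-covered
simple polygons: no polynomial-time algorithm has ratio $O(\log n/(\log\log n)^{1+\eps})$,
unless 3SAT formulas of size $m$ can be decided in $2^{m^{o(1)}}$ time.
A ratio of $O(\log n/\log\log n)$ is achievable for such regions, and for their analogues in
any fixed dimension.

We also show that the result for disks does not extend to convex polygons, however close to
disks they are. For these, every constant factor is NP-hard, and a ratio of
$O(\log^{1/4-\eps} n)$ is impossible unless NP has quasi-polynomial-time algorithms.
\end{abstract}

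\section{Introduction}

\subparagraph{Motivation and background.}
A route often does not have to pass through exact locations: it is enough that it enters
a given region around each of them. This is modeled by the \emph{traveling salesman problem
with neighborhoods} (TSPN), introduced by Arkin and Hassin~\cite{AH94}. The input is a set of
$n$ regions, and the goal is to find a shortest \emph{tour}, that is, a shortest closed curve
meeting all regions. When the regions are points in the plane, the problem has a
polynomial-time approximation scheme~\cite{Arora98,Mitchell99}. For arbitrary connected
polygonal regions, Mata and Mitchell~\cite{MM95} gave an $O(\log n)$-approximation. De~Berg
et al.~\cite{BGKLOS05} showed that the problem is APX-hard, and Safra and Schwartz~\cite{SS06}
showed that a factor $2-\eps$ is NP-hard. Where the truth lies between $2$ and $\log n$
is a long-standing question.

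Better ratios are known for well-behaved regions. There are constant-factor approximations for
connected regions of similar diameter~\cite{DM03}, for overlapping fat convex regions of
similar size~\cite{EFS09}, for disjoint fat convex regions~\cite{BGKLOS05}, and for disjoint
connected regions~\cite{Mitchell10}. There are approximation schemes for fat regions that
overlap only mildly~\cite{CJ18,Mitchell07}. Each of these results restricts either the sizes
or the overlaps. Dumitrescu and T\'oth~\cite{DT15} removed both restrictions for disks, for
which they gave a constant-factor approximation. This left open whether the same is possible
for all fat convex regions.\footnote{As we recall it, the abstract of~\cite{Mitchell10} announces
an extension to overlapping convex regions. The later paper~\cite{DT15} treats this case as
unsolved, and by Theorem~\ref{thm:convex} such an extension would imply $\mathrm{P}=\mathrm{NP}$.}

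Our starting point is the recent work of De~Berg, Bose, and Theocharous~\cite{BBT26} on
geodesic distances in fat polygons. To bound the doubling dimension, they argue that a grid of
constant size has a point inside every large fat triangle that comes near a given location,
no matter how many such triangles there are. For their lower bound, they line up many scaled
copies of one gadget along a unit segment. They do not consider TSPN, but the first idea turns out
to be useful for it, and our lower bounds have a layout that resembles the second.

\subparagraph{Fatness variants.}
We use three notions of fatness, which we list from the strongest to the weakest.
For $\kappa>1$, we call a convex polygon \emph{$\kappa$-circular} if it contains a disk of some
radius $r$ and is contained in the concentric disk of radius $\kappa r$. Following
Efrat~\cite{Efrat05}, a polygon $P$ is \emph{$(\alpha,\beta)$-covered} if each boundary point
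is a vertex of a \emph{witness triangle}: a triangle inside $P$ with all angles at least
$\alpha$ and all sides of length at least $\beta\cdot\diam(P)$. Finally, a compact set
$R\subset\Reals^d$ is \emph{$\gamma$-plump} if, for all $p\in R$ and $0<r\leq\diam(R)$, the part
of $R$ within distance $r$ of $p$ contains a ball of radius $\gamma r$. The parameters
$\kappa,\alpha,\beta,\gamma$ and the dimension $d$ are constants throughout.

\subparagraph{Our contribution.}
Our main results are two lower bounds, proved in Section~\ref{sec:hardness}.
\begin{itemize}
\item For $(\alpha,\beta)$-covered simple polygons, TSPN cannot be approximated within a factor
      $O(\log n/(\log\log n)^{1+\eps})$ in polynomial time, unless 3SAT formulas of size $m$
      can be decided in $2^{m^{o(1)}}$ time. Hence the ratio of Mata and Mitchell for connected
      regions is optimal up to a factor $(\log\log n)^{1+\eps}$. Under the weaker assumption
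      $\mathrm{NP}\not\subseteq\mathrm{QP}$, where QP is deterministic quasi-polynomial time,
      we rule out the ratio $O(\log^{1-\eps}n)$.
\item For $\kappa$-circular convex polygons, with $\kappa>1$ arbitrarily close to~1, there is no
      constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$, and no
      $O(\log^{1/4-\eps}n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{QP}$.
      We do not claim that the exponent $1/4$ is optimal.
\end{itemize}
In Section~\ref{sec:algorithm} we complement the first bound with an algorithm.
\begin{itemize}
\item For $\gamma$-plump polyhedral regions in $\Reals^d$ there is a polynomial-time
      $O(\log n/\log\log n)$-approximation. Our lower bound matches this up to a factor
      $(\log\log n)^{\eps}$, for every $d\geq2$.
\end{itemize}
The grid argument of~\cite{BBT26} drives the algorithm.
It also implies that all fat regions of one size that lie near a unit segment can be
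visited at cost $O(1)$. A hard instance therefore needs many sizes, and we stack many rows of
scaled gadgets over the same segment. For the gap to be proportional to the number of rows,
each row must cost $\Omega(1)$ in a no-instance, which is as much as the grid argument allows.
This calls for hitting-set instances in which the large side of the gap is nearly a constant
fraction of the ground set. We develop these two tools in Section~\ref{sec:tools}.

\subparagraph{Notation.}
We write $n$ for the number of regions, $\opt$ for the length of a shortest tour, and $\|T\|$
for the length of a curve $T$. Distances and diameters are Euclidean, logarithms are binary,
and $[k]:=\{1,\dots,k\}$. A \emph{hitting set} of a family $\Sets$ of sets is a set that meets
every member of $\Sets$, and $\tau(\Sets)$ is the minimum size of a hitting set.

\section{From constraint satisfaction to tours}
\label{sec:tools}
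We first turn a constraint satisfaction problem into a hitting-set instance with dense
solutions. We then describe a family of TSPN instances whose optimum is governed by the density
of a smallest hitting set.

\subsection{Hitting set is hard even when the solutions are dense}
A \emph{$k$-CSP} over an alphabet $\Sigma$, with $|\Sigma|\geq2$, consists of $M$ constraints.
Constraint $c\in[M]$ has a list $v(c,1),\dots,v(c,k)$ of variables, possibly with repetitions,
and a set of \emph{accepted tuples} in $\Sigma^k$, each of which gives equal values to equal
variables. The \emph{value} of the CSP is the largest fraction of constraints that one assignment
can satisfy. We assume that every constraint accepts some tuple, since otherwise we know at once
that the value is less than~1. We need two versions of the PCP theorem.

\begin{fact}\label{fact:pcp}
From a 3SAT formula of size $m$ one can compute a $k$-CSP that has value~1 if the formula is
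satisfiable and value at most $\delta$ otherwise, with either of the following parameters.
\begin{enumerate}[(i)]
\item For any integer $s\geq1$: $k=2$, $M=m^{O(s)}$, $|\Sigma|=2^{O(s)}$ and
      $\delta=2^{-\Omega(s)}$, in $m^{O(s)}$ time~\cite{ALMSS98,AS98,Raz98}.
\item $k=(\log\log m)^{O(1)}$, $M=m^{O(1)}$, $|\Sigma|=m^{O(1)}$ and $\delta=m^{-c_0}$ for a
      constant $c_0>0$, in $m^{O(k)}$ time~\cite{DHK15}.
\end{enumerate}
\end{fact}

In the classical reduction of Lund and Yannakakis~\cite{LY94}, a solution picks a list of symbols
for each variable. The gap this gives is far smaller than $|\Sigma|$, so the solutions are
sparse on both sides of the gap. Dinur et al.~\cite{DGKR05} obtain dense solutions, but their gap
is at most a small power of the logarithm of the instance size, which is too little for us.
We keep the list argument, but we first encode each symbol by a short word over an alphabet
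$[\rho]$, where $\rho\geq2$ is roughly the gap we aim for. The property we need from the encoding
is known as list recoverability~\cite{GI01}.

Let $D:=2\lceil\log|\Sigma|\rceil$ and $B:=[D]\times[\rho]$. A \emph{word} is a subset of $B$
with exactly one element in each row $\{j\}\times[\rho]$. A set $A\subseteq B$ is \emph{light}
if $|A|\leq D\rho/2$.

\begin{lemma}\label{lem:code}
In $2^{O(D\rho)}$ time we can assign a word $\code(a)$ to each $a\in\Sigma$ such that every light
set contains $\code(a)$ for at most $3\rho$ symbols~$a$.
\end{lemma}
\begin{proof}
Let $A$ be a light set with $A_j$ elements in row $j$. A uniformly random word is contained in $A$
with probability $\prod_j (A_j/\rho)\leq 2^{-D}$, by the AM--GM inequality.

We assign the words one at a time. Let $\nu(A)$ be the number of symbols handled so far whose word
is contained in $A$, and define
\[
\Psi:=\sum_{A\text{ light}}\bigl(1+2^{D/2}\bigr)^{\nu(A)}.
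\]
Initially $\Psi\leq2^{D\rho}$. Assigning a random word to the next symbol multiplies each term,
in expectation, by at most $1+2^{-D/2}\leq1+1/|\Sigma|$. We try all $\rho^D$ words and take one
that minimizes~$\Psi$. At the end we have $\Psi<4\cdot2^{D\rho}$. Hence every light set satisfies
$\nu(A)\cdot D/2\leq D\rho+2$, and so $\nu(A)\leq2\rho+2\leq3\rho$.
\end{proof}

We can now build the hitting-set instance.

\begin{lemma}\label{lem:dense}
Consider a $k$-CSP with $M$ constraints and an integer $\rho\geq2$. Let $t:=kD$ and $N:=Mt\rho$.
In $(M2^{D\rho})^{O(k)}$ time we can construct a nonempty family $\Sets$ of nonempty subsets of an
$N$-element set $U$ with the following properties.
\begin{enumerate}[(i)]
\item If the CSP has value 1, then $\tau(\Sets)\leq N/\rho$.
\item If the CSP has value less than $\frac12(3k\rho)^{-k}$, then $\tau(\Sets)>N/(4k)$.
\item The set $U$ is partitioned into $t$ \emph{parts}, and each part into $M$ \emph{cells} of
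      $\rho$ elements, such that every $S\in\Sets$ meets at most one cell of each part.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U:=[M]\times[k]\times B$. We call the copy $\{(c,i)\}\times B$ of $B$ the \emph{block} $(c,i)$.
We say that a tuple $(A_1,\dots,A_k)$ of subsets of $B$ \emph{fails} constraint $c$ if there is no
accepted tuple $(a_1,\dots,a_k)$ of $c$ with $\code(a_i)\subseteq A_i$ for all $i$.
For every constraint $c$, every tuple $(A_1,\dots,A_k)$ that fails $c$, and all
$c_1,\dots,c_k\in[M]$ such that $v(c_i,i)=v(c,i)$ for each $i$, we put the set
\begin{equation}\label{eq:set}
\bigcup_{i=1}^k\ \{(c_i,i)\}\times(B\setminus A_i)
\end{equation}
into $\Sets$. This gives at most $M^{k+1}2^{kD\rho}$ sets. The sets are nonempty because
$(B,\dots,B)$ fails no constraint, and $\Sets$ is nonempty because $(\emptyset,\dots,\emptyset)$
fails every constraint. The cells are the rows of the blocks, and part $(i,j)$ consists of the $j$th
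rows of the blocks $(c,i)$ with $c\in[M]$. Property~(iii) is then immediate.

To prove (i), take an assignment that satisfies all constraints. In each block $(c,i)$, select the
word of the symbol assigned to $v(c,i)$. We select $MkD=N/\rho$ elements. If they missed the
set~(\ref{eq:set}), then each $A_i$ would contain the word of the symbol assigned to $v(c,i)$,
and so $(A_1,\dots,A_k)$ would not fail~$c$.

To prove (ii), suppose that $H$ is a hitting set with $|H|\leq N/(4k)=MD\rho/4$. Let
$H(c,i)\subseteq B$ be the trace of $H$ on block $(c,i)$, and call the block light if $H(c,i)$
is light. At most $M/2$ blocks are not light. For each variable $v$ and each $i\in[k]$, fix one
light block $(c,i)$ with $v(c,i)=v$, if there is one, as the \emph{representative} of $(v,i)$.
Let $L(v)$ be the set of symbols whose word is contained in the trace of $H$ on the representative
of $(v,i)$, for some $i$. By Lemma~\ref{lem:code} we have $|L(v)|\leq3k\rho$.

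At least $M/2$ constraints $c$ have only light blocks $(c,1),\dots,(c,k)$. For such a constraint,
let $(c_i,i)$ be the representative of $(v(c,i),i)$ and let $A_i:=H(c_i,i)$. The set~(\ref{eq:set})
defined by these choices is disjoint from $H$, so it is not in $\Sets$. Hence $(A_1,\dots,A_k)$
does not fail $c$, which means that $c$ accepts a tuple with $a_i\in L(v(c,i))$ for all $i$.
Now give each variable $v$ an independent, uniformly random symbol from $L(v)$, or an arbitrary symbol
if $L(v)$ is empty. Each of these constraints is satisfied with probability at least $(3k\rho)^{-k}$.
Thus the value of the CSP is at least $\frac12(3k\rho)^{-k}$.
\end{proof}

\subsection{The costs of stacked gadgets add up}
\label{sec:stack}
Let $\Sets$ be a nonempty family of nonempty subsets of a set $U$. Fix positive integers $W$, $C$
and $\ell\geq2$, a number $\theta$ such that $1/\theta$ is a positive integer, and distinct integer
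\emph{positions} $x_e\in[0,W]$ for the elements $e\in U$. Also fix a 1-Lipschitz function
$F:\Reals\to\Reals$, whose graph we call the \emph{terrain}. Define
\[
b:=16\,CW/\theta .
\]
For $0\leq\lambda<\ell$, we cut $[0,1]$ into $b^\lambda$ intervals of equal length, the
\emph{tiles} of \emph{layer}~$\lambda$. The \emph{unit} of this layer is $u:=b^{-\lambda}/W$.
With respect to a tile with left endpoint $x_0$, the \emph{local coordinates} of a point $(x,y)$ are
\[
X:=(x-x_0)/u \qquad\text{and}\qquad Y:=(y-F(x))/u .
\]
Thus $Y$ is the height above the terrain, measured in units of the layer.

A \emph{stack} is a TSPN instance of the following form. In each layer, at least half of the tiles
are \emph{active}. For every active tile and every $S\in\Sets$ there is one region $P_S$, which
satisfies two conditions in the local coordinates of the tile.
\begin{description}
\item[(S1)] For each $e\in S$, the region $P_S$ contains a point with $X=x_e$ and $0\leq Y\leq2\theta$.
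\item[(S2)] Every point of $P_S$ satisfies $|X|\leq CW$ and
      $\theta\cdot\bigl(\tfrac14+\min_{e\in S}|X-x_e|\bigr)\leq Y\leq CW$.
\end{description}
A stack has at most $b^\ell|\Sets|$ regions. The next lemma shows that a tour pays for the terrain
only once, but pays for a hitting set in every layer.

\begin{lemma}\label{lem:stack}
Every stack satisfies
$\displaystyle \frac{1}{256\,C}\cdot\frac{\ell\theta\,\tau(\Sets)}{W}\ \leq\ \opt\ \leq\ 3+4\cdot\frac{\ell\theta\,\tau(\Sets)}{W}$.
\end{lemma}
\begin{proof}
Write $\tau:=\tau(\Sets)$. For the upper bound, start with the terrain over $[0,1]$, which has length
at most $\sqrt2$. In each active tile and for each element $e$ of a minimum hitting set, add the
vertical segment given by $X=x_e$ and $0\leq Y\leq2\theta$. The segments of one layer have total length
at most $b^\lambda\tau\cdot2\theta u=2\theta\tau/W$. The resulting network is connected, and by~(S1)
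it meets all regions. Traversing it twice gives the desired tour.

For the lower bound, let $T$ be any tour, and let $T'$ be its image under the map
$(x,y)\mapsto(x,y-F(x))$. This map is 2-Lipschitz, so $\|T'\|\leq2\|T\|$. From now on we work in the
image plane, where local coordinates differ from ordinary coordinates only by a translation and a scaling.

Fix an active tile of layer $\lambda$. For each $S\in\Sets$, take a point where the tour meets $P_S$
and an element $e\in S$ that attains the minimum in~(S2) for this point. The elements so obtained form
a hitting set $H$. For each $e\in H$ we thus have a point $(X_e,Y_e)$ of $T'$ with
\[
\theta/4\leq Y_e\leq CW,\qquad |X_e|\leq CW,\qquad |X_e-x_e|\leq Y_e/\theta .
\]
Let $D_e$ be the open disk of radius $Y_e/2$ around this point. All its points satisfy $|X|<2CW$ and
$\theta/8<Y<2CW$. By the choice of $b$, this means that in ordinary coordinates $D_e$ lies in the box
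\begin{equation}\label{eq:box}
|x-x_0|<2Cb^{-\lambda},\qquad 2Cb^{-\lambda-1}<y<2Cb^{-\lambda}.
\end{equation}
Boxes of different layers are disjoint. Since $\ell\geq2$, the curve $T'$ also visits a box of another
layer. It therefore leaves $D_e$, and it has length at least $Y_e/2$ units inside $D_e$.

As in Vitali's covering lemma, go through the disks by decreasing radius and select each disk that is
disjoint from all disks selected before. Every $D_e$ then meets a selected disk $D_{e'}$ with
$Y_{e'}\geq Y_e$, and we charge $e$ to such a disk. In that case
$|x_e-X_{e'}|\leq Y_e/\theta+Y_{e'}\leq2Y_{e'}/\theta$. As the positions are distinct integers, at most
$4Y_{e'}/\theta+1\leq8Y_{e'}/\theta$ elements are charged to~$D_{e'}$. The radii of the selected disks
therefore sum to at least $\theta|H|/16$ units. Hence $T'$ has length at least $u\theta\tau/16$ inside
the box~(\ref{eq:box}).

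Layer $\lambda$ has at least $b^\lambda/2$ active tiles, and each point of the plane lies in at most $4C$
boxes. Summing over all active tiles of all layers gives
\[
8C\cdot\|T\|\ \geq\ 4C\cdot\|T'\|\ \geq\ \sum_{\lambda=0}^{\ell-1}\frac{b^\lambda}{2}\cdot\frac{b^{-\lambda}}{W}\cdot\frac{\theta\tau}{16}
\ =\ \frac{\ell\theta\tau}{32\,W},
\]
which proves the lower bound.
\end{proof}

\section{The hardness of touring fat polygons}
\label{sec:hardness}
In this section we realize stacks with fat regions. For $(\alpha,\beta)$-covered polygons a flat terrain
is enough. Convex polygons need a terrain that bends at every scale.

\subsection{$(\alpha,\beta)$-covered polygons are almost logarithmically hard}
Let $\Sets$ be the family from Lemma~\ref{lem:dense}, and give its $N$ elements the positions $1,\dots,N$.
We take $F:=0$, $\theta:=1$, $W:=N$, $C:=3$ and $\ell:=\rho$, and we make all tiles active. In the local
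coordinates of a tile, we define
\[
P_S:=\Bigl\{(X,Y)\ :\ 0\leq X\leq W \ \text{ and }\ 1+\min_{e\in S}|X-x_e|\leq Y\leq3W\Bigr\}.
\]
This is a rectangle whose bottom side has been replaced by a saw blade, with one tooth for each element
of $S$. It is a simple polygon with $O(N)$ vertices, and it clearly satisfies (S1) and~(S2).

\begin{lemma}\label{lem:covered}
The polygon $P_S$ is $(\frac\pi4,\frac17)$-covered.
\end{lemma}
\begin{proof}
The lower boundary of $P_S$ is the graph of a 1-Lipschitz function with values at most~$2W$.
Let $p=(X,Y)$ be a boundary point, and choose $z\in\{-W/2,W/2\}$ such that $0\leq X+z\leq W$.
There are two cases.
\begin{itemize}
\item \emph{Case 1: $Y\leq5W/2$.} Take the triangle with vertices $p$, $p+(0,W/2)$ and $p+(z,W/2)$.
      Each of its points $(X',Y')$ satisfies $Y+|X'-X|\leq Y'\leq3W$, so it lies in $P_S$.
\item \emph{Case 2: $Y>5W/2$.} Take the triangle with vertices $p$, $p-(0,W/2)$ and $p+(z,-W/2)$.
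      It lies in $[0,W]\times[2W,3W]$, which is a subset of $P_S$.
\end{itemize}
Both triangles are right isosceles triangles with legs of length $W/2$. Since
$\diam(P_S)\leq\sqrt{10}\,W<7W/2$, they are witness triangles.
\end{proof}

\begin{theorem}\label{thm:covered}
Let $0<\eps<1$, and consider TSPN for $n$ simple polygons that are $(\frac\pi4,\frac17)$-covered.
\begin{enumerate}[(i)]
\item There is no polynomial-time $O(\log^{1-\eps}n)$-approximation, unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\item There is no polynomial-time $O(\log n/(\log\log n)^{1+\eps})$-approximation, unless 3SAT formulas
      of size $m$ can be decided in $2^{m^{o(1)}}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a formula of size $m$, we apply Fact~\ref{fact:pcp} and Lemma~\ref{lem:dense} with parameters such that
\begin{equation}\label{eq:soundness}
\delta<\tfrac12(3k\rho)^{-k},
\end{equation}
and we build the stack described above. By Lemmas~\ref{lem:dense} and~\ref{lem:stack}, we have $\opt\leq7$
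if the formula is satisfiable and $\opt\geq\rho/(3072k)$ otherwise. So for large $m$, any algorithm whose
ratio on these instances is $o(\rho/k)$ decides the formula.

Since $b=48N$, the stack has at most $(48N)^\rho M^{k+1}2^{kD\rho}$ regions. Hence $\log n\leq\Lambda$ for some
\[
\Lambda=\Theta\bigl(k\rho\log(M|\Sigma|\rho)\bigr).
\]
All coordinates are rationals with $O(\Lambda)$ bits. Building the stack and running a polynomial-time
algorithm on it thus takes $2^{O(\Lambda)}$ time. It remains to choose the parameters.

For (i), let $\rho:=\lceil(\log m)^{1/\eps}\rceil$ and use Fact~\ref{fact:pcp}(i), with $s=O(\log\rho)$ large
enough for~(\ref{eq:soundness}). Then
\[
\Lambda=O(\rho\log\rho\log m)=O(\rho^{1+\eps}\log\rho),
\]
which is polylogarithmic in $m$. The ratio of the algorithm is
$O(\Lambda^{1-\eps})=O(\rho^{1-\eps^2}\log\rho)=o(\rho)$. Since $k=2$, we can decide 3SAT in quasi-polynomial time.

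For (ii), use Fact~\ref{fact:pcp}(ii). By repeating variables within the constraints, we may assume that
$k\geq\log\log m$. Let $\rho:=\lfloor m^{c_0/(2k)}\rfloor$. As $(3k)^k=m^{o(1)}$, we have
$(3k\rho)^k\leq m^{c_0/2+o(1)}$, so~(\ref{eq:soundness}) holds for large $m$. Moreover,
$\log m=\Theta(k\log\rho)$, which gives
\[
k=(\log\rho)^{o(1)}\qquad\text{and}\qquad \Lambda=O(k^2\rho\log\rho)=m^{o(1)}.
\]
The function $x/(\log x)^{1+\eps}$ is increasing for large $x$, so the ratio of the algorithm is
\[
O\left(\frac{k^2\rho\log\rho}{(\log\rho)^{1+\eps}}\right)
=O\left(\frac{\rho}{k}\cdot\frac{k^3}{(\log\rho)^{\eps}}\right)=o(\rho/k).
\]
We can thus decide 3SAT in $2^{m^{o(1)}}$ time.
\end{proof}

\subsection{Nearly circular convex polygons have no constant-factor approximation}
A convex region that comes close to a flat terrain at two positions also comes close to it at all positions
in between, which violates~(S2). We therefore bend the terrain so that it sags below the relevant chords.
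This has to be done in every layer, while the terrain must stay 1-Lipschitz. What makes this possible is that
the slopes contributed by different layers add up in squares, an effect familiar from Jones's traveling
salesman theorem~\cite{Jones90}.

Let $\Sets$ be the family from Lemma~\ref{lem:dense}, for $k=2$. Given $\kappa>1$, fix an integer $K\geq3$ with
$(K+4)/(K-2)\leq\kappa$. We use the parameters
\[
\eta:=\frac1{K+1},\quad C:=4K+6,\quad L:=M(\rho+1),\quad W:=3Lt,\quad
\theta:=\frac{\eta^2}{288\,t^4\rho^3},\quad \ell:=\frac\rho\theta ,
\]
and we define $\sigma:=6t^2\rho\,\theta$. Note that
\begin{equation}\label{eq:params}
N\leq W\leq5N,\qquad \ell\sigma^2=\eta^2/8,\qquad \theta\leq\sigma\leq\eta/2 .
\end{equation}

\subparagraph{The profile of one tile.}
Cut $[0,W]$ into $t$ intervals $I_1,\dots,I_t$ of length $3L$, one for each part of $U$. Cut the middle third
of $I_p$ into $M$ intervals of length $\rho+1$, one for each cell of the $p$th part. The positions of the
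$\rho$ elements of a cell are the $\rho$ integers in the interior of its interval.

We define two continuous piecewise linear functions on $[0,W]$, with integer breakpoints. The function $f$ has
$f(0)=0$ and slope $6t\rho(2p-t-1)$ on $I_p$. It is convex, and $f(W)=0$. The function $g$ is zero outside the
intervals of the cells, and on the interval $[z,z+\rho+1]$ of a cell it interpolates the values
$g(z+i):=-i(\rho+1-i)$ for $i=0,\dots,\rho+1$. It is $\rho$-Lipschitz. The \emph{profile} is the function
$G:=\theta\cdot(f+g)$. It is $\sigma$-Lipschitz, and $G(0)=G(W)=0$.

\begin{lemma}\label{lem:chord}
Let $e,e'$ belong to a common set $S\in\Sets$, with $x_e<x_{e'}$. Let $x\in[x_e,x_{e'}]$ and
$\mu:=\min(x-x_e,\,x_{e'}-x)$. Then the chord of $G$ between $x_e$ and $x_{e'}$ has value at least
$G(x)+\theta(\mu-\frac12)$ at~$x$.
\end{lemma}
\begin{proof}
For a function $\varphi$, let $\sag(\varphi)$ be the value at $x$ of its chord between $x_e$ and $x_{e'}$,
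minus $\varphi(x)$. We must show that $\sag(f)+\sag(g)\geq\mu-\frac12$. By Lemma~\ref{lem:dense}(iii) there are two cases.
\begin{itemize}
\item \emph{Case 1: $e$ and $e'$ lie in the same cell.} Then $\sag(f)=0$. If $x$ is an integer, then
      $\sag(g)=(x-x_e)(x_{e'}-x)\geq\mu$. Between consecutive integers $\sag(g)$ is linear in $x$, while $\mu$
      is 1-Lipschitz. Hence $\sag(g)\geq\mu-\frac12$ for all $x$.
\item \emph{Case 2: $e$ and $e'$ lie in different parts.} Then $f$ has a breakpoint $z$ with
      $x_e+L\leq z\leq x_{e'}-L$, at which its slope increases by $12t\rho$. Let $\varphi(x):=\max(0,x-z)$.
      The function $f-12t\rho\,\varphi$ is convex, so $\sag(f)\geq12t\rho\cdot\sag(\varphi)$. Moreover,
      \[
      \sag(\varphi)=\frac{\min\bigl((x-x_e)(x_{e'}-z),\ (x_{e'}-x)(z-x_e)\bigr)}{x_{e'}-x_e}
      \geq\frac{\mu L}{W}=\frac{\mu}{3t}.
      \]
      Thus $\sag(f)\geq4\rho\mu$. As a function of $x$, the quantity $\sag(g)$ is $2\rho$-Lipschitz and
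      vanishes at $x_e$ and $x_{e'}$, so $\sag(g)\geq-2\rho\mu$. The sum is at least $2\rho\mu\geq\mu$.
\end{itemize}
This proves the lemma.
\end{proof}

\subparagraph{The terrain.}
We construct functions $F_0,\dots,F_\ell$ such that $F_\lambda$ is linear on each tile of layer~$\lambda$.
Let $F_0:=0$. A tile of layer $\lambda$ is active if the slope of $F_\lambda$ on it has absolute value at most
$\eta/2$. On an active tile with left endpoint $x_0$ and unit $u$ we set
\[
F_{\lambda+1}(x):=F_\lambda(x)+u\cdot G\bigl((x-x_0)/u\bigr),
\]
and everywhere else we set $F_{\lambda+1}:=F_\lambda$. The function $F_{\lambda+1}$ is continuous because
$G(0)=G(W)=0$. Its breakpoints are multiples of $u$ and $W$ divides $b$, so it is linear on the tiles of the
next layer. Finally, let $F:=F_\ell$.

\begin{lemma}\label{lem:terrain}
The function $F$ is $\eta$-Lipschitz. In each layer $\lambda$ at least half of the tiles are active, and
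$|F-F_{\lambda+1}|\leq\theta u/4$, where $u$ is the unit of layer~$\lambda$.
\end{lemma}
\begin{proof}
A slope is only changed when its absolute value is at most $\eta/2$, and then it changes by at most
$\sigma\leq\eta/2$. This proves the first claim.

On each tile of layer $\lambda$, the derivative $F'_\lambda$ is constant and $F'_{\lambda+1}-F'_\lambda$ has
integral zero. Hence
\[
\int_0^1(F'_{\lambda+1})^2=\int_0^1(F'_\lambda)^2+\int_0^1(F'_{\lambda+1}-F'_\lambda)^2\leq\int_0^1(F'_\lambda)^2+\sigma^2 .
\]
By~(\ref{eq:params}) we get $\int_0^1(F'_\lambda)^2\leq\eta^2/8$ for all $\lambda$. On an inactive tile we have
$(F'_\lambda)^2>\eta^2/4$, so the inactive tiles of a layer have total length at most $1/2$.

Layer $j$ changes the function by at most $\sigma b^{-j}/2$. Thus
$|F-F_{\lambda+1}|\leq b^{-\lambda-1}=\theta u/(16C)$, which proves the last claim.
\end{proof}

\subparagraph{The regions.}
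Consider an active tile of layer $\lambda$, with left endpoint $x_0$, unit $u$, and width $w:=uW$.
The \emph{tip} of an element $e$ is the point
\[
q_e:=\bigl(x_0+ux_e,\ F_{\lambda+1}(x_0+ux_e)+\theta u\bigr).
\]
Let $o$ be the point of the terrain over the midpoint of the tile, and let $o':=o+(0,(K+3)w)$. Let $Z$ be the
convex hull of the points $o'+wz$ with $z\in\Ints^2$ and $|z|\leq K$. For $S\in\Sets$, we define $P_S$ as the
convex hull of $Z$ and the tips $q_e$ with $e\in S$.

\begin{lemma}\label{lem:convex-stack}
The polygon $P_S$ is $\kappa$-circular, and it satisfies (S1) and~(S2).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:terrain}, the tip $q_e$ has local coordinates $X=x_e$ and $3\theta/4\leq Y\leq5\theta/4$.
This gives~(S1). Since $F$ is $\eta$-Lipschitz, it also shows that all tips are within distance $w$ of~$o$.

The polygon $Z$ contains the disk of radius $(K-2)w$ around $o'$, and $P_S$ lies in the concentric disk of radius
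$(K+4)w$. Hence $P_S$ is $\kappa$-circular. All points of $P_S$ are within distance $(2K+3)w$ of $o$, which implies
$|X|\leq CW$ and $Y\leq CW$.

It remains to prove the lower bound on $Y$ in~(S2). This bound is preserved when a point moves vertically upward,
so it suffices to prove it for boundary points of $P_S$. Such a point lies on a segment between two tips of
elements of $S$, or on a segment from such a tip to a point of~$Z$. (The second case includes all points of $Z$.)
\begin{itemize}
\item \emph{Case 1: the point lies on $q_eq_{e'}$ with $e,e'\in S$.} Let $\mu:=\min(|X-x_e|,|X-x_{e'}|)$.
      Since $F_\lambda$ is linear on the tile, Lemma~\ref{lem:chord} shows that the point is at least
      $\theta+\theta(\mu-\frac12)$ units above the graph of $F_{\lambda+1}$. By Lemma~\ref{lem:terrain} we get
      $Y\geq\theta(\frac14+\mu)$.
\item \emph{Case 2: the point lies on $q_ez$ with $e\in S$ and $z\in Z$.} The point $z$ is at least $2w$ higher
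      than $q_e$, and their horizontal distance is at most $(K+1)w=w/\eta$. Thus the segment rises by at least
      $2\eta$ per unit of horizontal distance, while the terrain rises by at most~$\eta$. Hence
      $Y\geq\frac34\theta+\eta|X-x_e|\geq\theta(\frac14+|X-x_e|)$.
\end{itemize}
In both cases (S2) holds.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $\kappa>1$ and $0<\eps<1/4$, and consider TSPN for $n$ convex polygons that are $\kappa$-circular.
\begin{enumerate}[(i)]
\item It is NP-hard to approximate the problem within any constant factor.
\item There is no polynomial-time $O(\log^{1/4-\eps}n)$-approximation, unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a formula of size $m$, use Fact~\ref{fact:pcp}(i) with $s=O(\log\rho)$ large enough
for~(\ref{eq:soundness}), apply Lemma~\ref{lem:dense}, and build the regions above. By
Lemmas~\ref{lem:terrain} and~\ref{lem:convex-stack} they form a stack. Since $\ell\theta=\rho$ and
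$N\leq W\leq5N$, Lemma~\ref{lem:stack} gives $\opt\leq7$ if the formula is satisfiable. Otherwise
$\tau(\Sets)>N/8$, and so $\opt\geq\rho/(10240\,C)$. The constant $C$ depends only on $\kappa$, so the gap is $\Omega(\rho)$.

We have $t=O(\log\rho)$, $\ell=O(\rho^4\log^4\rho)$ and $\log b=O(\log\rho\log m)$. Hence
$\log n\leq\ell\log b+\log|\Sets|\leq\Lambda$ for some
\[
\Lambda=\Theta(\rho^4\log^5\rho\cdot\log m).
\]
The slopes of all functions $F_\lambda$ are multiples of $\theta$ and their breakpoints are multiples of
$b^{-\ell}$. Thus all coordinates are rationals with $O(\Lambda)$ bits, and the construction takes $2^{O(\Lambda)}$ time.

If $\rho$ is a constant then this is polynomial in $m$, which proves~(i). For~(ii), let
$\rho:=\lceil(\log m)^{1/\eps}\rceil$. Then the time is quasi-polynomial in $m$, and
$\Lambda=O(\rho^{4+\eps}\log^5\rho)$. As $(4+\eps)(\frac14-\eps)<1$, a ratio of $O(\Lambda^{1/4-\eps})$ is
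$o(\rho)$, which suffices to decide the formula.
\end{proof}

\section{Touring plump regions in any fixed dimension}
\label{sec:algorithm}
We now show that Theorem~\ref{thm:covered} is nearly tight. The next two lemmas restate the witness-triangle
argument of De~Berg, Bose, and Theocharous~\cite{BBT26} in the form that we need.

\begin{lemma}\label{lem:plump}
Every $(\alpha,\beta)$-covered polygon $P$ is $\gamma$-plump for $\gamma=\frac16\beta\sin\alpha$.
\end{lemma}
\begin{proof}
Let $p\in P$ and $0<r\leq\diam(P)$. If $P$ contains the disk of radius $r/2$ around $p$, we are done.
Otherwise there is a boundary point $p^*$ within distance $r/2$ of $p$. Scale its witness triangle by the factor
$r/(2\,\diam(P))$ with respect to $p^*$. The scaled triangle lies in $P$ and within distance $r$ of $p$, and its
sides have length at least $\beta r/2$. If its longest side has length $a$, then its area is at least
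$\frac14a\beta r\sin\alpha$ and its perimeter is at most $3a$. Its inradius is therefore at least $\frac16\beta r\sin\alpha$.
\end{proof}

For $q\in\Reals^d$ and $r>0$, let $\Star(q,r)$ be the union of the segments from $q$ to all points of the grid
$q+(\gamma r/\sqrt d)\,\Ints^d$ within distance $3r$ of $q$. Its total length is $O(r)$.

\begin{lemma}\label{lem:star}
The set $\Star(q,r)$ meets every $\gamma$-plump region $R$ with $\diam(R)\geq r$ and $\dist(q,R)\leq2r$.
\end{lemma}
\begin{proof}
Let $p\in R$ be a point closest to $q$. The part of $R$ within distance $r$ of $p$ contains a ball of radius
$\gamma r$. This ball contains a grid point, which is within distance $3r$ of~$q$.
\end{proof}

\subparagraph{The algorithm.}
We assume that each region is given as a finite union of simplices, and we work in the real RAM model.
We build a connected network that meets all regions; traversing it twice gives a tour. Steps~2, 3 and~5 follow
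the algorithm of Dumitrescu and T\'oth for disks~\cite{DT15}, which builds on the stratified grids of
Mitchell~\cite{Mitchell10}. They solve the final hitting-set problem with a method that needs small union
complexity. We instead add Step~4, which leaves only small sets to be hit. Let $T^*$ be an optimal tour.

\emph{Step 1.} Compute a smallest axis-parallel cube that meets all regions. This takes polynomial time: the cubes
meeting a given simplex form a convex polyhedron in a $(d+1)$-dimensional parameter space, and we can search the
arrangement of these polyhedra. Let $q_0$ be the center of the cube and $r_0=O(\opt)$ its diameter. If $r_0=0$ we
return $q_0$, and if all regions have diameter at least $r_0$ we return $\Star(q_0,r_0)$. From now on, the smallest
region has diameter $O(\opt)$.

\emph{Step 2.} Enclose each region $R$ in a ball of radius $\diam(R)$ centered at a point of $R$. Go through the balls
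by increasing radius, and keep each ball that is disjoint from those kept before. Compute a constant-factor
approximate tour $T_0$ of the kept balls, which is possible in polynomial time because they are
disjoint~\cite{EFS09}; see also~\cite[Table~1]{DT16}. Let $\delta_R:=\dist(R,T_0)$. Every ball meets a kept ball
that is not larger, so $\delta_R\leq3\,\diam(R)$. The tour $T^*$ meets all balls, so $\|T_0\|=O(\opt)$. Both tours
meet the smallest ball, so $\dist(T_0,T^*)=O(\opt)$. It follows that
\[
\Delta:=\|T_0\|+\max_R\delta_R=O(\opt).
\]
If $\Delta=0$ we return $T_0$.

\emph{Step 3.} Connect each region with $\delta_R\leq\Delta/n$ to $T_0$ by a shortest segment. This costs at most~$\Delta$.

\emph{Step 4.} Let $h:=2+\lfloor(\log n)^{1/(2d)}\rfloor$, and let $r_j:=\Delta/h^j$ for $0\leq j\leq\log n/\log h$.
For each $j$, choose $O(\Delta/r_j)$ points on $T_0$ such that every point of $T_0$ is within distance $r_j$ of one of
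them, and add $\Star(q,r_j)$ for each chosen point~$q$. This costs $O(\Delta\log n/\log\log n)$ in total.

Let $R$ be a region that has not been met yet, so that $\Delta/n<\delta_R\leq\Delta$. There is an index $j$ with
$\delta_R\leq r_j<h\delta_R$, and some point chosen for this $j$ is within distance $2r_j$ of~$R$. By
Lemma~\ref{lem:star} we must have $\diam(R)<r_j$. Hence
\begin{equation}\label{eq:remaining}
\delta_R/3\leq\diam(R)<h\,\delta_R .
\end{equation}

\emph{Step 5.} Consider the Whitney cubes of $T_0$, that is, the maximal dyadic cubes $Q$ with
$\dist(Q,T_0)\geq\diam(Q)$. They have disjoint interiors and cover $\Reals^d\setminus T_0$, and by maximality
they satisfy $\dist(Q,T_0)\leq4\,\diam(Q)$. If $Q$ meets a remaining region $R$, then
$\delta_R/5\leq\diam(Q)\leq\delta_R+\diam(R)$. Together with~(\ref{eq:remaining}), this gives
\begin{equation}\label{eq:whitney}
\diam(R)/(5h)\leq\diam(Q)\leq4\,\diam(R).
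\end{equation}
Thus $R$ meets $O(h^d)=O(\sqrt{\log n})$ Whitney cubes, and we can list them in polynomial time. Give each cube $Q$
the weight $\diam(Q)$. We look for a set of cubes of small weight such that each remaining region meets one of them.
This is a weighted hitting-set problem, which can be approximated within a factor equal to the size of the largest
set~\cite{BE81}, in our case $O(\sqrt{\log n})$. For each cube $Q$ in the solution, with center $q$, we add
$\Star(q,\diam(Q)/4)$ and a shortest segment from $q$ to $T_0$. This costs $O(\diam(Q))$. By~(\ref{eq:whitney}) and
Lemma~\ref{lem:star}, the network now meets all regions.

To bound the cost of Step~5, we show that the cubes meeting $T^*$, which form a feasible solution, have total weight
$O(\opt)$. Let $T^+$ consist of $T^*$ and a shortest segment from $T^*$ to $T_0$, so that $\|T^+\|=O(\opt)$. For a cube
$Q$ meeting $T^*$, take the ball of radius $\diam(Q)/2$ around a point of $Q\cap T^*$. This ball avoids $T_0$, so $T^+$
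has length at least $\diam(Q)/2$ inside it. Each point $x$ of the ball satisfies
$\diam(Q)/2\leq\dist(x,T_0)\leq6\,\diam(Q)$, so any point lies in only $O(1)$ of these balls. The total weight is
therefore $O(\|T^+\|)$, and Step~5 costs $O(\sqrt{\log n}\cdot\opt)$. Adding up the five steps gives our final result.

\begin{theorem}\label{thm:algorithm}
For fixed $d$ and $\gamma$, TSPN for $n$ polyhedral $\gamma$-plump regions in $\Reals^d$, with arbitrary sizes and
overlaps, has a polynomial-time $O(\log n/\log\log n)$-approximation.
\end{theorem}

By Lemma~\ref{lem:plump} the theorem applies to $(\alpha,\beta)$-covered polygons, for which
Theorem~\ref{thm:covered}(ii) matches it up to a factor $(\log\log n)^\eps$. The same lower bound holds in every
dimension $d\geq3$. Indeed, replace each polygon $P$ by the prism $P\times[0,\diam(P)]^{d-2}$, which is plump with a
constant that depends only on~$d$. A tour of the polygons is also a tour of the prisms, and a tour of the prisms
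projects to a tour of the polygons that is not longer, so the optimum does not change.

\end{document}
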